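\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\Dl}{\widetilde{D}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\ph}{\widehat{\partial}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
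\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Hct}{\mathrm{H}^1_{\mathrm{ct}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Twisted loop conformal superalgebras and spectral flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the twisted loop conformal superalgebras based on an arbitrary finite Lie conformal superalgebra $\A$ with a Virasoro element. They correspond to the conjugacy classes of elements of finite order in the quotient of $\Aut(\A)$ by its subgroup of local automorphisms, and they exhaust the forms of $\A\otimes\C[t^{\pm1}]$ that are split by roots of $t$. After a change of model over $\C[t]$, the same holds for every finite conformal superalgebra whose products span a subspace of finite codimension. Without this last hypothesis, a form need not be a twisted loop algebra at all.
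\end{abstract}

\section{Introduction}

A superconformal algebra usually has several sectors, obtained by imposing different boundary conditions on its fields. Schwimmer and Seiberg \cite{SS} observed that some sectors are equivalent under spectral flow, and they counted the inequivalent ones by dividing the global automorphisms by the local ones. We shall prove such a rule for all finite Lie conformal superalgebras with a Virasoro element, and examine how much of it survives without one.

We use the framework of \cite{KLP}. If $\A$ is a conformal superalgebra over $\C$ and $(R,\delta)$ is a commutative differential $\C$-algebra, then $\A_R=\A\otimes R$ is a conformal superalgebra over $R$, with
$$\ph=\partial\otimes1+1\otimes\delta,\qquad (a\otimes f)_{(n)}(b\otimes g)=\sum_{j\geqslant0}a_{(n+j)}b\otimes\delta^{(j)}(f)g .$$
Let $D=\C[t^{\pm1}]$ and $\Dh=\bigcup_m\C[t^{\pm1/m}]$, with $\delta=d/dt$. By a {\it form} of $\A_D$ we always mean a conformal superalgebra $\B$ over $D$ with $\B\otimes_D\Dh\cong\A_{\Dh}$. Each automorphism $\sigma$ of $\A$ of finite order gives a form, the {\it twisted loop conformal superalgebra}
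$$\LL(\A,\sigma)=\bigoplus_{r\in\mathbb{Q}}\{a\in\A\mid\sigma a=e^{2\pi\ii r}a\}\otimes t^r .$$
Its quotient by the image of $\ph$ is the superconformal algebra in the sector $\sigma$.

Forms have been classified for the $N=2$ and small $N=4$ algebras by Kac, Lau and Pianzola \cite{KLP}, and for $N=1,2,3$ by Chang and Pianzola \cite{CP1}. The work closest to ours is \cite{CP}, where Chang and Pianzola show that the centreless large $N=4$ algebra has exactly two. Each of these papers first computes $\Aut(\A_{\Dh})$ from the multiplication table. Related results include the description of the forms of finite simple Lie conformal superalgebras over fields \cite{CK}, the identification of their twisted coefficient algebras in \cite{CLY}, and the classification of forms of affine and Heisenberg vertex algebras \cite{MGP}.

Here we need neither a multiplication table nor simplicity. Let $\A$ be a finite Lie conformal superalgebra with a Virasoro element. Let $\Loc(\A)\subseteq\Aut(\A)$ be generated by the exponentials of the zero modes of its rational currents (Definition~\ref{def}). Our main result, Theorem~\ref{main}, says that every form of $\A_D$ is some $\LL(\A,\sigma)$, and that
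$$\LL(\A,\sigma)\cong\LL(\A,\tau)\iff\sigma\text{ and }\tau\text{ are conjugate in }\Aut(\A)/\Loc(\A).$$
When this happens, $\sigma$ and $\tau$ differ by a conjugation and a single spectral flow. The theorem applies more generally to any finite conformal superalgebra, Lie or not, whose products span a subspace of finite codimension, and in particular to any perfect one. In that generality $\A$ must first be replaced by an algebra that becomes isomorphic to it over $\C[t]$.

In Section~\ref{sec:finite} we bound the degrees of automorphisms, which makes the automorphism functor a linear differential algebraic group. Its $\Dh$-points are determined in Section~\ref{sec:aut} and compared with $\Aut(\A)$ in Section~\ref{sec:split}. The classification is carried out in Section~\ref{sec:class}; its cohomological step follows \cite{KLP,CP} and rests on Pianzola's vanishing theorem \cite{P}. In Section~\ref{sec:ex} we recover the theorem of \cite{CP} and extend it to the large $N=4$ algebras with central charge. We also show that neither the change of model nor the codimension hypothesis can be omitted. The isomorphism problem for the underlying abstract Lie superalgebras is not treated.
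\bigskip

\noindent{\bf Notation:} We write $f'=\delta f$, $\delta^{(j)}=\delta^j/j!$ and $\ii=\sqrt{-1}$. Put $s=t-1$ and $\OO=\C[[s]]$. Taylor expansion at $t=1$ gives inclusions of differential rings
$$\C[t]\subset D\subset\Dh\subset\Dl:=\Dh[\log t]\subset\OO ,$$
and $f|_1$ is the value of $f$ at $t=1$. The monodromy $\kappa$ of $\Dl$ is given by $t^r\mapsto e^{2\pi\ii r}t^r$ and $\log t\mapsto\log t+2\pi\ii$. Its ring of invariants is $D$, so an element of $\Dl$ that extends to an entire function is a polynomial. Algebraic groups are linear and complex, and reductive groups may be disconnected.

\section{Finite conformal superalgebras}\label{sec:finite}

Throughout, $\A$ is a {\it finite conformal superalgebra}. This is a finitely generated $\Z/2\Z$-graded $\C[\partial]$-module with even products such that $a_\lambda b=\sum_n\frac{\lambda^n}{n!}a_{(n)}b$ is a polynomial in $\lambda$ and
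$$(\partial a)_\lambda b=-\lambda\,a_\lambda b,\qquad a_\lambda\partial b=(\partial+\lambda)a_\lambda b .$$
No further identity is imposed. A conformal superalgebra over $R$ is an $R$-module satisfying these rules for $\ph$, together with
\begin{equation}\label{axioms}
\ph(ra)=r\ph a+r'a,\qquad a_{(n)}(rb)=r(a_{(n)}b),\qquad (ra)_{(n)}b=\sum_j\delta^{(j)}(r)\,a_{(n+j)}b .
\end{equation}
Automorphisms and derivations of $\A_R$ are required to be even, to be $R$-linear and to commute with $\ph$. Let $\A^2$ be the span of all products. Our basic hypothesis is
\begin{equation}\label{F}
\dim_\C\A/\A^2<\infty .\tag{F}
\end{equation}

A {\it conformal derivation} $J$ of $\A$ is a sequence of endomorphisms $J_{(n)}$, $n\geqslant0$, almost all of which kill any given element, such that
$$J(f)=\sum_nJ_{(n)}\otimes\delta^{(n)}(f)$$
is a derivation of $\A_R$ for all $R$ and all $f\in R$. When $\A$ is Lie, each even element $a$ gives one, with $J_{(n)}=a_{(n)}$.

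\begin{definition}\label{def}
\begin{enumerate}
\item A {\it Virasoro field} is a conformal derivation $L$ such that $L_{(0)}=\partial$, $L_{(1)}$ is diagonalizable, and $[L_{(1)},L_{(n)}]=(1-n)L_{(n)}$. If $\A$ is Lie, a {\it Virasoro element} is an even element whose modes form a Virasoro field.
\item A {\it rational current} is a conformal derivation $J$ such that $J_{(0)}$ is diagonalizable with rational eigenvalues, $J_{(0)}$ commutes with all $J_{(n)}$, and each element of $\A$ is killed by all sufficiently long products of the $J_{(n)}$ with $n\geqslant1$.
\item $\Loc(\A)$ is the normal subgroup of $\Aut(\A)$ generated by all $\exp(zJ_{(0)})$, where $z\in\C$ and $J$ is a rational current. We put $\Out(\A)=\Aut(\A)/\Loc(\A)$.
\end{enumerate}
\end{definition}

A Virasoro element gives $\partial\A\subseteq\A^2$, hence \eqref{F}. For any Virasoro field, the eigenspaces of $L_{(1)}$ are finite dimensional, and the eigenvalues lie in finitely many sets $\Delta+\Z_{\geqslant0}$. So each element lies in a finite dimensional subspace stable under all $L_{(n)}$ with $n\geqslant1$.

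Write $\A=T\oplus\bigoplus_i\C[\partial]e_i$, where $T$ is the torsion submodule and the $e_i$ are homogeneous and free. Then $T$ is finite dimensional, and products with a factor in $T$ vanish. For a differential field $F$, each $u\in\A_F$ can be written uniquely as $\sum_{i,k}\ph^k(e_i\otimes u_{ik})$ modulo $T\otimes F$. We call $u_i(z)=\sum_ku_{ik}z^k\in F[z]$ the coordinates of $u$. Their largest degree, $\deg u$, is also the degree of $u$ in $\partial$ modulo $T\otimes F$.

\begin{lemma}\label{rank}
There is a constant $c$, depending only on $\A$, with the following property. If $u,v\in\A_F$ and $u_{(n)}v=0$ for $n>k$, then $\deg u_{(n)}v<2^{k+1}c$ for all $n$.
\end{lemma}
\begin{proof}
The $\ell$-th coordinate of $(e_i\otimes f)_\lambda(e_j\otimes g)$ is a finite sum $\sum_{a,b}B^\ell_{ijab}(\lambda,z)\delta^a(f)\delta^b(g)$, where the $B^\ell_{ijab}$ are fixed complex polynomials. Hence the $\ell$-th coordinate of $u_\lambda v$ is
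$$\Phi=\sum_{i,j,a,b}B^\ell_{ijab}(\lambda,z)\,(\delta^au_i)(-\lambda)\,(\delta^bv_j)(z+\lambda).$$
Put $x=-\lambda$ and $y=z+\lambda$. Define the rank of an element of $F[x,y]$ to be the least number of products $\alpha(x)\beta(y)$ of which it is the sum. The rank of $\Phi$ is at most a constant $c$ that depends only on the $B^\ell_{ijab}$.

By hypothesis $\Phi=\sum_{n\leqslant k}x^n\psi_n(x+y)$, where $(-1)^nn!\,\psi_n$ is the $\ell$-th coordinate of $u_{(n)}v$. With $E=\partial_x-\partial_y$, Taylor's formula gives
$$n!\,\psi_n(x+y)=\sum_{j=0}^{k-n}\frac{(-x)^j}{j!}E^{n+j}\Phi .$$
The operator $E$ at most doubles the rank, and multiplication by $x$ does not increase it. So $\psi_n(x+y)$ has rank at most $2^{k+1}c$. If $\psi_n\neq0$, this rank equals $\deg\psi_n+1$, because the nonzero derivatives of $\psi_n$ are linearly independent.
\end{proof}

\begin{proposition}\label{bounded}
Assume \eqref{F}. There is a finite dimensional graded subspace $W$ that generates $\A$ over $\C[\partial]$ and such that, for every differential integral domain $R$, all automorphisms of $\A_R$ preserve $W\otimes R$.
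\end{proposition}
\begin{proof}
Let $g\in\Aut(\A_R)$, and extend $g$ to the fraction field of $R$. Lemma~\ref{rank}, applied to $ge_i$ and $ge_j$, bounds $\deg g({e_i}_{(n)}e_j)$ independently of $g$ and $R$. The elements ${e_i}_{(n)}e_j$ generate $\A^2$ over $\C[\partial]$, and $q(\partial)\A\subseteq\A^2$ for some polynomial $q\neq0$. Therefore $\deg ge_i\leqslant\deg q(\ph)ge_i$ is uniformly bounded. Also $gT\subseteq T\otimes R$, since $\A_R/(T\otimes R)$ has no $\C[\ph]$-torsion.

Let $W_0=T\oplus\bigoplus\C e_i$. By the above, the smallest subspace $W$ with $gW_0\subseteq W\otimes R$ for all $g$ and $R$ is finite dimensional. It is spanned by the vectors $w_k$ in expressions $h(a)=\sum w_k\otimes r_k$, where $a\in W_0$, $h\in\Aut(\A_{R_1})$, $R_1$ is a domain, and the $r_k$ are linearly independent. Since $R\otimes_\C R_1$ is a domain, $gh(a)=\sum g(w_k)\otimes r_k$ lies in $W\otimes R\otimes R_1$. Thus $g(w_k)\in W\otimes R$.
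\end{proof}

\section{The automorphism group of $\A_{\Dh}$}\label{sec:aut}

From now until Section~\ref{sec:ex} we assume \eqref{F}, and we fix any $W$ as in Proposition~\ref{bounded}. Let $\G(R)$ be the group of automorphisms of $\A_R$ preserving $W\otimes R$, and $\fg(R)$ the Lie algebra of derivations preserving it. Both act faithfully on $W\otimes R$, and we regard their elements as matrices. We put
$$G=\G(\C)=\Aut(\A),\qquad P=\G(\C[t])=\Aut(\A_{\C[t]}).$$
For $g\in\G(R)$ we have $g'g^{-1}=\delta-g\delta g^{-1}\in\fg(R)$.

An even invertible matrix belongs to $\G(R)$ exactly when it and its inverse respect the finitely many defining relations of the $\C[\partial]$-module $\A$ and the products of basis vectors of $W$. These conditions are finitely many polynomial equations over $\C$ in the matrix, its inverse, and their derivatives up to some order $d\geqslant1$. In particular $G$ is an algebraic group with Lie algebra $\fg(\C)$.

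The functor $B\mapsto\G(B[[s]])$ on $\C$-algebras is a closed subgroup scheme of $\varprojlim\mathrm{GL}(W\otimes\OO/s^{k+1})$. Let $G_k$ be its image at level $k$. Then $\G(\OO)=\varprojlim G_k$ and $\fg(\OO)=\varprojlim\Lie G_k$, with surjective transition maps. Hence $\fg(\OO)$ is closed under Jordan decomposition, and $\exp\fg(\OO)\subseteq\G(\OO)$. For $g\in\mathrm{GL}(W\otimes R)$, let $j(g)=(\delta^{(k)}g)_{k\leqslant d}$ be its $d$-jet. Then
\begin{equation}\label{jet}
g\in\G(R)\iff j(g)\in G_d(R),
\end{equation}
and likewise for $\fg(R)$. Indeed, the Taylor homomorphism $R\to R[[s]]$ gives one implication. The other holds because the defining equations of $\G$ vanish on $G_d$.

Put $H=G_0$, so that $\G(R)\subseteq H(R)$. Choose a Levi decomposition $H=M\ltimes U$, and let $\pi:H\to M$ be the projection. The Lie algebras of $H,M,U$ are $\fh,\fm,\fu$, and $\fz$ is the centre of $\fm$. Put $\fg_\fu(R)=\fg(R)\cap(\fu\otimes R)$. The kernel of $\pi$ on $\G(R)$ is $\exp\fg_\fu(R)$.

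Both $\fg$ and $\fg_\fu$ are solution spaces of linear differential equations with constant coefficients. Consider any such system $\fe(R)=\{x\in E\otimes R\mid Q(\delta)x=0\}$, with $\dim E<\infty$. Let $\CC(\fe)$ be the set of operators $X=\sum X_k\delta^k\in E[\delta]$ with $QX=0$. Let $\fe^\circ(R)\subseteq\fe(R)$ be the span of their values $X(f)$, $f\in R$.

\begin{lemma}\label{linear}
\begin{enumerate}
\item There is a decomposition $\fe(R)=\fe^\circ(R)\oplus\fe^{\mathrm f}(R)$, natural in $R$, with $\dim\fe^{\mathrm f}(\OO)<\infty$ and $\fe^{\mathrm f}(\Dl)=\fe^{\mathrm f}(\C[t])$. Moreover $\delta\fe^\circ(\OO)=\fe^\circ(\OO)$, and $\fe^\circ(R)=\fe^\circ(\OO)\cap(E\otimes R)$ for $R\subseteq\OO$.
\item A linear differential operator $Y:\OO\to E\otimes\OO$ with values in $\fe(\OO)$ has the form $Y(f)=\sum_iX^i(r_if)$, with $X^i\in\CC(\fe)$ and $r_i\in\OO$. In particular its values lie in $\fe^\circ(\OO)$.
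\end{enumerate}
\end{lemma}
\begin{proof}
In Smith normal form over $\C[\delta]$, the system reads $q_i(\delta)x_i=0$. The unknowns with $q_i=0$ give $\fe^\circ$, and the others give $\fe^{\mathrm f}$. The latter are entire functions, so they are polynomials if they lie in $\Dl$. This proves (1). For (2), write $Y=\sum\delta^k\circ Y_k$ with $Y_k\in E\otimes\OO$. The equation $Q\circ Y=0$ says that $\sum\delta^k\otimes Y_k$ lies in $\CC(\fe)\otimes\OO$.
\end{proof}

By (2), $\fg^\circ(\OO)$ is stable under $\Ad\G(\OO)$, and $\fg_\fu^\circ(R)$ is an ideal of $\fg(R)$ for $R\subseteq\OO$. Put $\CC=\CC(\fg)\subseteq\fh[\delta]$. Its elements are the conformal derivations preserving $W$, with $X_{(k)}|_W=k!X_k$.

\begin{lemma}\label{currents}
Every rational current belongs to $\CC$. Conversely, let $X\in\CC$. If $X_0$ is diagonalizable with rational eigenvalues and commutes with all $X_k$, and if $X_k\in\fu$ for $k\geqslant1$, then $X$ is a rational current.
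\end{lemma}
\begin{proof}
Let $J$ be a rational current. Each element of $\A$ lies in a finite dimensional subspace stable under all $J_{(n)}$. So for $f\in\OO$, $\exp(\epsilon J(f))$ is an automorphism over the domain $\OO[[\epsilon]]$, where $\epsilon'=0$. It preserves $W\otimes\OO[[\epsilon]]$, and hence $J(f)\in\fg(\OO)$.

For the converse, the conditions on $X_{(0)}$ pass from $W$ to $\A$ because $W$ generates $\A$. The modes of $X$ preserve $W^k=W+\partial W+\dots+\partial^kW$, and $X_{(n)}\partial^kw\equiv\partial^kX_{(n)}w$ modulo $W^{k-1}$. Thus any product of $\dim W$ positive modes maps $W^k$ into $W^{k-1}$.
\end{proof}

Each rational current $J$ therefore gives an element of $\G(\Dh)$, the {\it spectral flow}
$$t^J=\exp J(\log t)=t^{J_{(0)}}\exp\Big(\sum_{n\geqslant1}\frac{(-1)^{n-1}}{n}J_{(n)}t^{-n}\Big).$$
This is the formula for Li's $\Delta$-operator \cite{Li}. Since $\Loc(\A)$ is generated by tori, it is a closed connected subgroup of $G$.

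\begin{lemma}\label{ss}
There is an $M$-stable ideal $\fs\subseteq[\fm,\fm]$ with $\fs[\delta]\subseteq\pi(\CC)\subseteq(\fs\oplus\fz)[\delta]$.
\end{lemma}
\begin{proof}
For $X\in\CC$, let $\bar X$ be the component of $\pi(X)$ in $[\fm,\fm][\delta]$. The leading coefficients of the $\bar X$, together with $0$, form a subspace $\fs$. Let $x$ be the leading coefficient of $\bar X$, and let $g\in\G(\OO)$. Apply Lemma~\ref{linear}(2) to $\Ad g\circ X$. The element $\sum r_i|_1X^i$ of $\CC$ shows that $\Ad(\pi g|_1)x\in\fs$. So $\fs$ is $M$-stable, and hence is a semisimple ideal.

Let also $Y\in\CC$, and let $y$ be the leading coefficient of $\bar Y$. For every $\lambda\in\C$, the operator
$$f\longmapsto[X(e^{\lambda s}),Y(e^{-\lambda s}f)]=\sum_{k,l}\lambda^k[X_k,Y_l](\delta-\lambda)^lf$$
belongs to $\CC$. In its image under $\pi$, the coefficient of $\lambda^{\deg\bar X+\deg\bar Y}$ is $\pm[x,y]$. Therefore $\fs=[\fs,\fs]\subseteq\pi(\CC)$, which gives the first inclusion. The second follows by subtracting leading terms.
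\end{proof}

Write $\fm=\fs\oplus\fk\oplus\fz$ with $\fk$ a semisimple ideal, and let $S,K,Z$ be the corresponding connected subgroups of $M$. Let $R$ be $\C[t]$ or $\Dh$. Then $\mathrm{Pic}\,R=0$ and $R^\times$ is divisible, so isogenies of connected groups are surjective on $R$-points. In particular
\begin{equation}\label{decomp}
M(R)=S(R)\,Z(R)\,K(R)\,M(\C).
\end{equation}
Since $R$ is a directed union of Euclidean rings, the $R$-points of the simply connected cover of $S$ are generated by root elements \cite[\S8]{St}. Hence so is $S(R)$. For a root vector $e\in\fs$, choose $X\in\CC$ with $\pi(X)=e$. Then $X(f)$ is a nilpotent matrix for $f\in R$, and $\exp X(f)\in\G(R)$ lifts $\exp(fe)$. Thus
\begin{equation}\label{liftS}
S(R)\subseteq\pi\G(R).
\end{equation}

\begin{lemma}\label{lift}
If $g\in\G(\Dl)$ and $\pi(g)\in M(\C[t])$, then $\pi(g)\in\pi(P)$.
\end{lemma}
\begin{proof}
The $\C[\delta]$-module $\C[t]$ is divisible, so there is a $\C[\delta]$-linear retraction $\rho:\OO\to\C[t]$. Let $A=g'g^{-1}$. Then $\rho A\in\fg(\C[t])$ and $A-\rho A\in\fg_\fu(\Dl)$. By Lemma~\ref{linear}(1), $A-\rho A$ is a polynomial element of $\fg_\fu$ plus a sum of terms $X^i(f_i)$ with $X^i\in\CC(\fg_\fu)$. Replacing the $f_i$ by Taylor polynomials, we find $B\in\fg(\C[t])$ with $\pi(B)=\pi(A)$ and $B\equiv A\pmod{s^d}$.

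Let $h$ be the entire solution of $h'=Bh$ with $h|_1=g|_1$. Then $\pi(h)=\pi(g)$ and $j(h)|_1=j(g)|_1\in G_d$. Moreover $j(h)'=j(B)j(h)$, and $j(B)$ takes values in $\Lie G_d$. So $j(h)$ takes values in $G_d$, and $h\in\G(\OO)$ by \eqref{jet}. Finally $u=\pi(h)^{-1}h$ is $U$-valued and $u'u^{-1}\in\fu[t]$. Iterated integration shows that $u$ is polynomial, so $h\in P$.
\end{proof}

We call $\mu\in\fm$ {\it rational} if it is diagonalizable on $W$ with rational eigenvalues. Then $t^\mu\in M(\Dh)$. The next lemma extracts a current from the pole of a logarithmic derivative.

\begin{lemma}\label{residue}
Let $g\in\G(\Dh)$ and $\pi(g)=t^\mu p$, with $\mu$ rational and $p\in M(\C[t])$. Suppose that $\mu\in\fz$ or $p=1$. Then $p\in\pi(P)$, and there is a rational current $J$ with $\pi(J)=\mu$ in $\fm[\delta]$.
\end{lemma}
\begin{proof}
We have $\pi(g'g^{-1})=\mu t^{-1}+p'p^{-1}$. The projection of $\Dh$ onto $t^{-1}\C[t^{-1}]$ along the remaining monomials commutes with $\delta$. Its image is the free $\C[\delta]$-module on $t^{-1}$. It therefore sends $g'g^{-1}$ to $X(t^{-1})$ for some $X\in\CC$ with $\pi(X)=\mu$.

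Let $X_0=x+n$ be the Jordan decomposition in $\fg(\C)$. Then $\pi(x)=\mu$, $n\in\fu$, and $x$ has rational eigenvalues. The operator $\ad x$ acts semisimply on $\CC$. Replacing $X$ by its component in the kernel changes neither $X_0$ nor $\pi(X)$, so we may assume that $x$ commutes with $X$. Put
$$e=\exp X(\log t)=t^x\exp Y\in\G(\Dl),\qquad Y=n\log t+\sum_{k\geqslant1}X_k\delta^k(\log t)\in\fu\otimes\Dl .$$
Since $\pi(e^{-1}g)=p$, Lemma~\ref{lift} gives $h\in P$ with $\pi(h)=p$.

We claim that $n\in\fg_\fu^\circ(\Dl)$. Let $u=e^{-1}gh^{-1}\in\exp\fg_\fu(\Dl)$, and choose $m>0$ such that $\kappa^m$ fixes $g$ and $t^x$. Then
\begin{equation}\label{mono}
u\,\kappa^m(u)^{-1}=e^{-1}\kappa^m(e)=\exp(-Y)\exp(Y+2\pi\ii mn).
\end{equation}
By Lemma~\ref{linear}(1), $\kappa$ acts trivially on $\fg_\fu(\Dl)/\fg_\fu^\circ(\Dl)$. So the logarithm of the left side lies in $\fg_\fu^\circ(\Dl)$.

Let $I$ be the centralizer of $x$ in $\fg_\fu^\circ(\Dl)$. It contains $[Y,n]=[X(\log t),n]$, by Lemma~\ref{linear}(2) applied to $f\mapsto[X(f),n]$. It is stable under $\ad n$, and also under $\ad Y$, which agrees on $I$ with $\ad X(\log t)$. By the Campbell--Hausdorff formula, the logarithm of the right side of \eqref{mono} lies in $2\pi\ii mn+I$. This proves the claim.

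As $n$ is constant, $n\in\fg_\fu^\circ(\C)$. That is, $n=\widetilde X_0$ for some $\widetilde X\in\CC(\fg_\fu)$. As before, we may assume that $\widetilde X$ commutes with $x$. By Lemma~\ref{currents}, $J=X-\widetilde X$ is the required current.
\end{proof}

\begin{theorem}\label{autthm}
The group $N=\pi(\Loc(\A))$ is connected and reductive, and $S\subseteq N\subseteq SZ$. There is an exact sequence
$$1\longrightarrow\exp\fg_\fu(\Dh)\longrightarrow\Aut(\A_{\Dh})\overset{\pi}{\longrightarrow}N(\Dh)\,\pi(P)\longrightarrow1 .$$
\end{theorem}
\begin{proof}
Lemmas~\ref{currents} and~\ref{ss} give $N\subseteq SZ$. By \eqref{liftS} and Lemma~\ref{residue}, $N$ contains the image of every cocharacter of $S$, and so it contains $S$. Thus $N=SZ_0$ for a subtorus $Z_0$ of $Z$.

Let $J$ be a rational current. For $n\geqslant1$, $\pi(J_{(n)})$ is a nilpotent element of $\fs\oplus\fz$, so it lies in $\fs$. Hence $\pi(t^J)\in S(\Dh)t^\mu$, where $\mu$ is the $\fz$-component of $\pi(J_{(0)})$. These elements $\mu$ are rational and span $\Lie Z_0$, so they span its rational elements over $\mathbb{Q}$. Rational multiples of rational currents are rational currents, and $\Dh^\times=\C^\times t^{\mathbb{Q}}$. It follows that $N(\Dh)=S(\Dh)Z_0(\Dh)\subseteq\pi\G(\Dh)$.

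Conversely, let $g\in\G(\Dh)$. By \eqref{decomp} and \eqref{liftS}, we may assume that $\pi(g)=t^\mu bc$, with $\mu\in\fz$ rational, $b\in K(\Dh)$ and $c\in M(\C)$. The $\fk$-component of $\pi(g'g^{-1})$ is $b'b^{-1}$. Since $\fg^\circ(\Dh)$ contributes nothing to this component, it is polynomial by Lemma~\ref{linear}(1). So $b$ is entire, and therefore polynomial. Lemma~\ref{residue} now gives $bc\in\pi(P)$ and $\mu\in\Lie N$.
\end{proof}

\section{Split models}\label{sec:split}

We say that $\A$ (with the chosen $W$) is {\it split} if $\pi(P)\subseteq S(\C[t])\,\pi(G)$. In that case $\pi(P)$ may be replaced by $\pi(G)$ in Theorem~\ref{autthm}.

\begin{proposition}\label{vir}
If $\A$ has a Virasoro field $L$, then $\A$ is split.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{flex}
g'g^{-1}\in\fg^\circ(\OO)\quad\text{for all }g\in\G(\OO).
\end{equation}
For $f\in\OO$ put $\Theta=f\ph-L(f)=f\delta-\sum_{n\geqslant1}L_{(n)}\otimes\delta^{(n)}(f)$. The modes $L_{(n)}$, $n\geqslant1$, act locally finitely, so $g_\epsilon=e^{\epsilon\Theta}ge^{-\epsilon\Theta}$ is defined on $\A\otimes\OO[[\epsilon]]$. The operator $f\ph$ commutes with $g$ and with $L(f)$. Hence $g_\epsilon$ agrees with $e^{-\epsilon L(f)}ge^{\epsilon L(f)}$ modulo every power of $\epsilon$, and so $g_\epsilon\in\Aut(\A_{\OO[[\epsilon]]})=\G(\OO[[\epsilon]])$. The coefficient of $\epsilon$ in $g_\epsilon g^{-1}$ is thus an element $Y(f)=\Theta-g\Theta g^{-1}$ of $\fg(\OO)$. Now $Y$ is a differential operator and $Y(1)=g'g^{-1}$. So \eqref{flex} follows from Lemma~\ref{linear}(2).

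Let $V$ be the image of $\fg^\circ(\OO)$ modulo $s^d$. By \eqref{flex}, $G_d$ acts affinely on $V$ by $g*v=gvg^{-1}+g'g^{-1}$. By \eqref{jet}, the stabilizer of $0$ is $G$. The kernel $U^*$ of $G_d\to M$ is the unipotent radical of $G_d$. We claim that
\begin{equation}\label{liesum}
\Lie G_d=\Lie U^*+\Lie G .
\end{equation}
A Levi subgroup of $G_d$ fixes a point $v\in V$, so each $x$ in its Lie algebra satisfies $x'\equiv[v,x]\pmod{s^d}$. Lift $x$ to $\fg(\OO)$ and $v$ to $\fg^\circ(\OO)$. Let $\fe(R)=\{y\in\fg(R)\mid\pi(y)\in\fs\otimes R\}$. By Lemmas~\ref{ss} and~\ref{linear}, $[v,x]\in\fe^\circ(\OO)$, so $[v,x]=y'$ with $y\in\fe(\OO)$. Then $x-y$ is constant modulo $s^{d+1}$. By \eqref{jet} it defines an element of $\Lie G$, which has the same image in $\fm/\fs$ as $x$. Since $\fs\subseteq\pi(\Lie G)$ by Lemma~\ref{ss}, we obtain \eqref{liesum}.

The differential of $g\mapsto g*0$ is $x\mapsto x'$, which maps $\Lie G_d$ onto $V$. By \eqref{liesum}, the orbit $U^**0$ is open in $V$. It is also closed, being an orbit of a unipotent group on an affine variety. Hence $G_d=U^*G$ and $\pi(G)=M$.

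Finally, let $p\in P$. By \eqref{decomp}, $\pi(p)=hbc$ with $h\in S(\C[t])$, $b\in K(\C[t])$ and $c\in M(\C)$. By \eqref{flex} and Lemma~\ref{ss}, $b'b^{-1}=0$. So $bc\in M(\C)=\pi(G)$.
\end{proof}

For the general case we need to understand the factor $\fk$. Together with Lemma~\ref{ss}, the first part of the next lemma is a constant coefficient version of Cassidy's description of semisimple differential algebraic groups \cite{Ca}.

\begin{lemma}\label{const}
The projection $\bar\fg$ of $\pi\fg(\OO)$ to $\fk\otimes\OO$ equals $e^{s\ad a}\fk$ for some $a\in\fk$. The centralizer $\fm^a$ of $a$ in $\fm$ is contained in $\pi\fg(\C[t])$.
\end{lemma}
\begin{proof}
The Lie algebra $\bar\fg$ is $\delta$-stable. It is finite dimensional, being the image of $\fg^{\mathrm f}(\OO)$. Evaluation at $1$ maps it onto $\fk$ with nilpotent kernel. This kernel is the radical, so it is stable under the derivation $\delta$, and therefore it is zero. Thus $\bar\fg\cong\fk$, and $\delta$ acts on it as $\ad a$ for some $a\in\bar\fg$. As $a'=[a,a]=0$, the first assertion follows.

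The algebra $\pi\fg(\OO)$ contains $\fs\otimes\OO$. Taking brackets, we see that it also contains $\bar\fg=[\bar\fg,\bar\fg]$. So for $z\in\fz$ there is $x\in\fg(\OO)$ with $\pi(x)\in z+s(\fz\otimes\OO)$. The semisimple part of $x$ maps to $z$. Hence $\fm^a\subseteq\pi\fg(\OO)$, and it remains to apply the retraction $\rho$ from the proof of Lemma~\ref{lift}.
\end{proof}

\begin{proposition}\label{model}
There is a split finite conformal superalgebra $\A^\flat$ satisfying \eqref{F} with $\A^\flat_{\C[t]}\cong\A_{\C[t]}$.
\end{proposition}
\begin{proof}
We use the following construction twice. Let $v\in\fg(\C[t])$ be such that $n=\pi(v)$ is a constant nilpotent element of $\fm$. The solution of $h'=vh$, $h|_1=1$, has $\pi(h)=e^{sn}$, and it is polynomial by the last step in the proof of Lemma~\ref{lift}. The operator $\nabla=\delta-v$ on $\A_{\C[t]}$ is a derivation of all products, commutes with $\ph$, kills $hW$, and satisfies $[\nabla,t]=1$. It is therefore locally nilpotent. Consequently $\A^\nabla=\ker\nabla$ is a conformal superalgebra over $\C$, generated by $hW$, and $\A^\nabla\otimes\C[t]=\A_{\C[t]}$.

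The algebra $\A^\nabla$ satisfies \eqref{F}. The subspace $hW$ has the property in Proposition~\ref{bounded}, as one sees by extending scalars from $R$ to $R\otimes\C[t]$. If we identify $hW$ with $W$, passing to $\A^\nabla$ replaces $\G(R)$ by $h^{-1}\G(R)h$ for $R\supseteq\C[t]$. It does not change $H$. Nor does it change $\fs$, which is the largest semisimple ideal with $\fs\otimes\OO\subseteq\pi\fg(\OO)$. Finally, $\Aut(\A^\nabla)$ is the centralizer of $\nabla$ in $P$.

By Lemma~\ref{const}, we may apply this construction with $n$ equal to the nilpotent part of $a$. This reduces us to the case where $a$ is semisimple, so that its centralizer $M^a$ in $M$ is reductive.

Let $p\in P$, and let $\theta$ be the restriction of $\Ad\pi(p)$ to $\fk\otimes\OO$. It preserves $\bar\fg$, so $\theta=e^{s\ad a}\,\theta|_1\,e^{-s\ad a}$. Since $\theta$ is polynomial and $a$ is semisimple, $\theta$ is constant and fixes $a$. By \eqref{decomp} and \eqref{liftS},
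$$\pi(P)=S(\C[t])\,\pi(P_\infty),\qquad\text{where }P_\infty=\{p\in P\mid\pi(p)\in M^a(\C)\}.$$

Let $(\fu^i)_{i\geqslant1}$ be the lower central series of $\fu$. Put $U_k=\exp\big(\sum_i\fu^i\otimes\C[t]_{\leqslant ik}\big)$, where the subscript bounds the degree. Then $P_\infty$ is the increasing union of the algebraic groups $P_k=P\cap(M^a\ltimes U_k)$. Lift a basis of $\fm^a$ to $\fg(\C[t])$ and exponentiate. This shows that $\pi(P_k)$ contains the identity component of $M^a$ for large $k$. Hence, for large $k$, $\pi(P_k)$ equals $\pi(P_\infty)$ and is reductive. A Levi subgroup $M_1$ of $P_k$ then maps onto $\pi(P_\infty)$.

The group $M_1$ acts by conjugation on the affine space $\delta+\fg_\fu(\C[t])$, and the orbit of $\delta$ spans a finite dimensional affine subspace. Since $M_1$ is reductive, it fixes some $\nabla=\delta-v$ with $\pi(v)=0$. Then $M_1\subseteq\Aut(\A^\nabla)$, and $\A^\flat=\A^\nabla$ is split.
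\end{proof}

\section{Classification of the forms}\label{sec:class}

We shall use the following known results.
\begin{enumerate}
\item[(A)] The forms of $\A_D$ are classified by $\Hct(\Zh,\Aut(\A_{\Dh}))$, where $1\in\Zh$ acts through $\kappa$. The algebra $\LL(\A,\sigma)$ corresponds to the cocycle $1\mapsto\sigma^{-1}$ \cite[Theorem~2.16 and Proposition~2.29]{KLP}.
\item[(B)] $\mathrm{H}^1_{\text{\'et}}(D,\mathbf{N})=1$ for every reductive $D$-group scheme $\mathbf{N}$ with connected fibres \cite[Theorem~3.1]{P}.
\item[(C)] A surjection of algebraic groups is surjective on elements of finite order. If its kernel is unipotent, two elements of finite order with the same image are conjugate under the kernel.
\item[(D)] Let $x$ be a semisimple element of a reductive group with identity component $N$, and let $T_x$ be a maximal torus of the centralizer of $x$ in $N$. Every semisimple element of $xN$ is $N$-conjugate to an element of $xT_x$ \cite[1.14]{Lu}.
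\end{enumerate}

\begin{theorem}\label{main}
Let $\A$ be a finite conformal superalgebra with $\dim\A/\A^2<\infty$. There is a finite conformal superalgebra $\A^\flat$ with $\A^\flat_{\C[t]}\cong\A_{\C[t]}$ for which the following statements hold.
\begin{enumerate}
\item Every form of $\A_D$ is isomorphic over $D$ to $\LL(\A^\flat,\sigma)$ for some $\sigma\in\Aut(\A^\flat)$ of finite order.
\item For $\sigma,\tau\in\Aut(\A^\flat)$ of finite order, the following are equivalent:
\begin{enumerate}
\item $\LL(\A^\flat,\sigma)\cong\LL(\A^\flat,\tau)$ over $D$;
\item the images of $\sigma$ and $\tau$ in $\Out(\A^\flat)$ are conjugate;
\item $\tau$ is conjugate in $\Aut(\A^\flat)$ to $\sigma\exp(2\pi\ii J_{(0)})$ for some rational current $J$ commuting with $\sigma$.
\end{enumerate}
\item The forms of $\A_D$ are in bijection with the conjugacy classes of elements of finite order in the algebraic group $\Out(\A^\flat)$.
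\end{enumerate}
If $\A$ has a Virasoro field, one may take $\A^\flat=\A$. In particular, the statements hold with $\A^\flat=\A$ for every finite Lie conformal superalgebra with a Virasoro element.
\end{theorem}
\begin{proof}
By Propositions~\ref{vir} and~\ref{model}, it suffices to treat a split $\A$, with $\A^\flat=\A$. Put $\Gamma=\pi(G)/N$, and let $\mathcal{N}$ be the preimage of $N(\Dh)$ in $\G(\Dh)$. Theorem~\ref{autthm} gives exact sequences of $\Zh$-groups
$$1\to\mathcal{N}\to\G(\Dh)\to\Gamma\to1,\qquad 1\to\exp\fg_\fu(\Dh)\to\mathcal{N}\to N(\Dh)\to1 ,$$
and $\Zh$ acts trivially on $\Gamma$. Hence $\Hct(\Zh,\Gamma)$ is the set of conjugacy classes of elements of finite order in $\Gamma$. By (C), each such element is the image of $\sigma^{-1}$ for some $\sigma\in G$ of finite order.

Twist both sequences by the cocycle $1\mapsto\sigma^{-1}$. The fibre of $\Hct(\Zh,\G(\Dh))\to\Hct(\Zh,\Gamma)$ through this cocycle is the image of $\Hct(\Zh,{}_\sigma\mathcal{N})$. The twisted group ${}_\sigma N(\Dh)$ is the group of $\Dh$-points of a reductive $D$-group scheme. Its $\Hct$ injects into the \'etale cohomology of that scheme, and so it is trivial by (B). The group $\exp\fg_\fu(\Dh)$ has a finite filtration, induced by the $\fu^i$, which is stable under the twisted action and whose quotients are $\mathbb{Q}$-vector spaces. Its $\Hct$ is therefore trivial too. Thus $\Hct(\Zh,{}_\sigma\mathcal{N})=1$, and each fibre is a single class, represented by a twisted loop algebra.

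The surjection $\Out(\A)\to\Gamma$ has unipotent kernel. So (A) and (C) give (1), (3), and the equivalence of (a) and (b). It is clear that (c) implies (b).

Assume (b). After conjugating $\tau$, we have $\pi(\tau)\in\pi(\sigma)N$. Apply (D) to $x=\pi(\sigma)$ in the group generated by $x$ and $N$. After a further conjugation, $\pi(\tau)=\pi(\sigma)e^{2\pi\ii\mu}$ with $\mu\in\Lie T_x$, and $\mu$ is rational because $\sigma$ and $\tau$ have finite order. Since $t^\mu\in N(\Dh)$, Lemma~\ref{residue} provides a rational current $J$ with $\pi(J)=\mu$.

Let $y$ be the semisimple part of the average of $J_{(0)}$ over $\langle\sigma\rangle$. Both $y$ and $J_{(0)}$ are semisimple lifts of $\mu$ to the Lie algebra of the solvable group $G\cap\pi^{-1}(T_x)$. By conjugacy of maximal tori, they are conjugate under $G\cap U$. So we may assume that $J_{(0)}=y$. Now replace $J$ by its average over $\langle\sigma\rangle$. This changes neither $J_{(0)}$ nor $\pi(J)$, and the result is a rational current by Lemma~\ref{currents}. The elements $\tau$ and $\sigma\exp(2\pi\ii J_{(0)})$ have finite order and the same image under $\pi$. They are conjugate by (C).
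\end{proof}

We next pass to isomorphisms over $\C$. As in \cite{KLP,CP}, this is done with the centroid, although here the centroid may be larger than $D$.

\begin{proposition}\label{overC}
Let $\A$ be a finite Lie conformal superalgebra with a Virasoro element $L$. Suppose that $\A$ is perfect or centreless. Then $\LL(\A,\sigma)$ and $\LL(\A,\tau)$ are isomorphic over $\C$ if and only if they are isomorphic over $D$.
\end{proposition}
\begin{proof}
Let $\B=\LL(\A,\sigma)$. Since $\B\otimes_D\Dh=\A_{\Dh}$, the rules \eqref{axioms} show that $\B$ is perfect or centreless along with $\A$. An isomorphism over $\C$ transports multiplication by $t$ on $\LL(\A,\tau)$ to an invertible operator $t+c$ on $\B$. By \eqref{axioms}, $c$ commutes with $\ph$, and
$$c(a_{(n)}b)=(ca)_{(n)}b=a_{(n)}(cb).$$
It follows that $ct(a_{(n)}b)=(ca)_{(n)}(tb)=tc(a_{(n)}b)$. So $[t,c]$ kills $\B^2$ and maps $\B$ into its centre. Hence $[t,c]=0$, and $c$ extends $\Dh$-linearly to $\A_{\Dh}$.

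The extension commutes with $\ph$ and with $L_{(0)}=\partial\otimes1$, hence with $\delta$. It therefore comes from an endomorphism of $\A$. This endomorphism commutes with $L_{(1)}$, so it preserves a finite dimensional generating subspace. Thus $c$ is annihilated by a nonzero complex polynomial.

On the generalized $\alpha$-eigenspace of $c$ in $\B$, the operator $t+\alpha$ is bijective, because $t+c$ is. As $\B$ is a free $D$-module, this forces $\alpha=0$. So $c$ is nilpotent, and $\exp(c\ph)$ is an automorphism of $\B$ over $\C$. It conjugates $t$ into $t+c$, which shows that the two $D$-structures are isomorphic.
\end{proof}

\section{The large $N=4$ algebras and two counterexamples}\label{sec:ex}

Let $\A$ be the centreless large $N=4$ conformal superalgebra. For $\gamma\neq0,1$, let $\A(\gamma)$ be its central extension by $\C c$ considered in \cite{CP}. We use the generators $\mathrm{T}^{\pm i}$ and $\mathrm{U}$ of that paper, which satisfy
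\begin{equation}\label{levels}
{\mathrm{T}^{+i}}_{(1)}\mathrm{T}^{+j}=-\tfrac{1-\gamma}{3}\delta_{ij}c,\qquad{\mathrm{T}^{-i}}_{(1)}\mathrm{T}^{-j}=-\tfrac{\gamma}{3}\delta_{ij}c,\qquad\mathrm{U}_{(1)}\mathrm{U}=-\tfrac13c .
\end{equation}

\begin{corollary}
Up to isomorphism over $D$ or over $\C$, there are exactly two twisted loop conformal superalgebras based on $\A$, exactly two based on $\A(\frac12)$, and exactly one based on $\A(\gamma)$ when $\gamma\neq\frac12$. In each case there are no other forms.
\end{corollary}
\begin{proof}
All these algebras are perfect and have a Virasoro element. By \cite[Remark~3.6]{CP},
$$\Aut(\A)=(S_0\times\mathbf{G}_a)\rtimes\Z/2\Z,\qquad S_0=(\mathrm{SL}_2\times\mathrm{SL}_2)/\langle(-1,-1)\rangle .$$
The generator $\omega$ of $\Z/2\Z$ inverts $\mathbf{G}_a$, exchanges $\mathrm{T}^{+i}$ with $\mathrm{T}^{-i}$, and negates $\mathrm{U}$. The identity component fixes $\mathrm{U}$ and acts on the spans of the $\mathrm{T}^{+i}$ and of the $\mathrm{T}^{-i}$ by inner automorphisms. By perfectness, $\Aut(\A(\gamma))$ embeds in $\Aut(\A)$.

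The coroots in the two copies of $\mathfrak{sl}_2$ spanned by the $\mathrm{T}^{\pm i}$ are rational currents, since their positive modes lower conformal weight. So $\Loc$ contains $S_0$ in all cases. It equals $S_0$, because it is generated by tori. Hence $\Out(\A)=\mathbf{G}_a\rtimes\Z/2\Z$, which has two conjugacy classes of elements of finite order.

Suppose an automorphism of $\A(\gamma)$ maps to the component of $\omega$. The last relation in \eqref{levels} shows that it fixes $c$, and the first two then give $\gamma=1-\gamma$. So $\Out(\A(\gamma))\subseteq\mathbf{G}_a$ for $\gamma\neq\frac12$. For $\gamma=\frac12$, $\omega$ does lift \cite[Remark~5.1]{CP}. Now apply Theorem~\ref{main} and Proposition~\ref{overC}.
\end{proof}

\begin{remark}
The change of model in Theorem~\ref{main} is necessary, even for simple Lie conformal superalgebras. Let $\A$ be the small $N=4$ algebra. By \cite{KLP}, $\Aut(\A_{\Dh})=(\mathrm{SL}_2(\Dh)\times\mathrm{SL}_2(\C))/\langle(-1,-1)\rangle$, and forms are classified by their classes in the quotient $\mathrm{PGL}_2(\C)$. Take a nilpotent $n\neq0$ in the Lie algebra of the second factor, and put $\nabla=\delta-n$. As in Proposition~\ref{model}, $\A^\nabla_{\C[t]}=\A_{\C[t]}$. The algebra $\A^\nabla$ is simple, since every ideal of $\A_{\C[t]}$ is stable under $\delta=\ph-L_{(0)}$ and so comes from $\A$. Its automorphisms map into the centralizer of $n$ in $\mathrm{PGL}_2(\C)$, which is unipotent. So every twisted loop algebra based on $\A^\nabla$ is trivial, although $\A^\nabla_D$ has infinitely many forms.
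\end{remark}

Finally, the theorem is false without \eqref{F}, whatever model is allowed.

\begin{proposition}
There are a finite nilpotent Lie conformal algebra $\HH$ and a form of $\HH_D$ that is not isomorphic over $D$ to $\LL(\A,\sigma)$ for any conformal algebra $\A$ and any $\sigma$ of finite order.
\end{proposition}
\begin{proof}
Let $Q$ be a $2\times2$ matrix of differential operators $Q_{ij}=\sum_kq_{ijk}\delta^k\in R[\delta]$. Let $\HH(Q)$ be the direct sum of the free $R[\ph]$-module on $e_1,e_2,f_1,f_2$ and of $Rc$, where $c$ is central and $\ph c=0$. Define the brackets by
$$[{e_j}_\lambda f_i]=\sum_kq_{ijk}\lambda^kc,\qquad[{e_i}_\lambda e_j]=[{f_i}_\lambda f_j]=0 .$$
By \eqref{axioms}, changes of the bases $(f_i)$ and $(e_j)$ multiply $Q$ on the left and on the right by arbitrary elements of $\mathrm{GL}_2(R[\delta])$. Put
$$\HH=\HH(\diag(1,\delta^5))\text{ over }\C,\qquad\B=\HH(\diag(q,1))\text{ over }D,\qquad q=\prod_{i=0}^4\Big(t\delta-\frac i5\Big).$$

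Let $\Lambda=\Dh[\delta]$. Each of $q$ and $\delta^5$ has an invertible leading coefficient and five solutions in $\Dh$ with invertible Wronskian. So $\Lambda/\Lambda q$ and $\Lambda/\Lambda\delta^5$ are both isomorphic to $\Dh^5$. We now use a classical argument of Fitting. Let $v,w$ be generators of $\Dh^5$ with annihilators $\Lambda q$ and $\Lambda\delta^5$. The surjections $\Lambda^2\to\Dh^5$ given by $(v,0)$, $(v,w)$ and $(0,w)$ differ by elementary matrices. The kernels of the first and the last are freely generated by the rows of $\diag(q,1)$ and of $\diag(1,\delta^5)$. Hence these two matrices are equivalent over $\Lambda$, and $\B$ is a form of $\HH_D$.

The monodromy acts on $\B_{\Dh}=\B\otimes_D\Dh$, and so on the Lie algebra $\B_{\Dh}/\ph\B_{\Dh}=\Dh^4\oplus\C$. The bracket there is $[ue_j,vf_i]=\mathrm{Res}(v\,Q_{ij}u)$, where $Q=\diag(q,1)$. Let $\Sigma$ be the centre of this Lie algebra modulo its derived algebra $\C$. It is finite dimensional, since it consists of the solutions of $Q$ and of its adjoint. It contains $t^{i/5}e_1$ for $0\leqslant i\leqslant4$. So the monodromy has at least five distinct eigenvalues on $\Sigma$.

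Suppose that $\B\cong\LL(\A,\sigma)$. Then $\B_{\Dh}=\A_{\Dh}$, and the monodromy acts as $\sigma^{-1}\otimes\kappa$. The ideal $\A^2$ is central, one dimensional and killed by $\partial$. Since $\Dh[\ph]$ is free over $\C[\ph]$, the module $\A/\A^2$ is finitely generated and torsion free, hence free, and its rank is four. It has a basis $a_1,\dots,a_4$ of eigenvectors of $\sigma$. In the coordinates $\bigoplus a_i\otimes\Dh$, the space $\Sigma$ is defined by differential equations with constant coefficients. It is thus finite dimensional and $\delta$-stable, so it consists of polynomials. The monodromy therefore acts on $\Sigma$ as $\sigma^{-1}$, with at most four distinct eigenvalues. This is a contradiction.
\end{proof}

\end{document}
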